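\documentclass[10pt,twoside,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\vare}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The zero set in singular elliptic equations]{On the zero set of solutions to singular elliptic equations with measure sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative distributional solutions of singular equations whose model is
$$-\Delta u+\frac{1}{u^\gamma}=\mu\quad\text{in }\Omega\subset\rn,$$
where $N\ge2$, $\gamma\ge1$, and $\mu$ is a nonnegative bounded Radon measure, possibly zero. We prove that every subsolution is a limit of exact solutions with the same boundary values. If the subsolution is not itself a solution, these solutions can be chosen to vanish on a set which has, in every ball, the largest possible Hausdorff dimension, $N-2+\frac{2}{\gamma+1}$. For $\gamma>1$ we also construct solutions of $\Delta u=u^{-\gamma}$ of class $C^{0,2/(\gamma+1)}$ whose zero sets have dimension arbitrarily close to this value. Thus finite energy solutions have no partial regularity, and the bound $N-2$ known for stationary solutions fails for them, even under optimal H\"older continuity.
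\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the nonnegative solutions of
\begin{equation}\label{pb}
-\Delta u=\frac{f(x)}{u^\gamma}+\mu\quad\text{in }\Omega,
\end{equation}
and with the set where they vanish, which is the set where the equation is singular. Here $\Omega$ is a bounded domain of $\rn$, $N\ge2$, $\gamma>0$, and $\mu$ is a nonnegative bounded Radon measure. Throughout the paper
$$\beta=\frac{2}{\gamma+1}.$$

For $f\ge0$ and $\mu=0$ the Dirichlet problem for \eqref{pb} was studied in \cite{crt,lm} with smooth data and in \cite{bo} with integrable data. Oliva and Petitta \cite{op} solved it for every $0\le f\in L^1(\Omega)$ and every $\mu$; see \cite{ops} for later developments. This theory rests on the fact that solutions are bounded away from zero on compact subsets of $\Omega$.

When $f$ is negative no such bound holds: a multiple of $|x|^\beta$ solves $\Delta u=u^{-\gamma}$. The equation then models thin films and electrostatic devices (see \cite{dmo,egg}), and the zero set of $u$ is known as the rupture, or touchdown, set. Its dimension was first estimated in \cite{jl,gw}. The best general bound is $N-2+\beta$, due to Dupaigne, Ponce and Porretta \cite{dpp} (see also \cite{dp}). Much more is known for \emph{stationary} solutions of $\Delta u=u^{-\gamma}$, $\gamma>1$, namely those which are also critical with respect to variations of the domain. D\'avila, Wang and Wei \cite{dww} proved that the zero set of a stationary $C^{0,\beta}$ solution has dimension at most $N-2$, and is discrete if $N=2$. Its rectifiability was obtained in \cite{wz}.

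The bound $N-2+\beta$ uses only that $\Delta u$ is a measure and that $u^{-\gamma}$ is integrable, so one may expect the equation to improve it. To our knowledge, even for $\Delta u=u^{-\gamma}$, it was not known whether the bound $N-2$ holds without stationarity, whether $N-2+\beta$ is attained, or whether finite energy solutions are continuous.

\medskip

We settle these questions. Let $\gamma\ge1$ and let $f$ lie between two negative constants. Theorem \ref{main} says that every subsolution of \eqref{pb} is an $L^1$ limit of solutions with the same boundary values. As soon as one subsolution is not a solution, the Dirichlet problem has infinitely many solutions that are continuous on no open set and whose zero set has dimension exactly $N-2+\beta$ in every ball. Theorem \ref{holder} shows that continuity does not restore the bound $N-2$: for $\gamma>1$ there are $C^{0,\beta}$ solutions of $\Delta u=u^{-\gamma}$ in the plane that vanish precisely on a Cantor set of dimension arbitrarily close to $\beta$.

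The passage from subsolutions to solutions follows the pattern of convex integration, as in \cite{ds}, and our perturbations are holes of the critical size of Cioranescu and Murat \cite{cm}. Dense singular sets are known for harmonic maps \cite{ri} and for some Lane--Emden equations \cite{cl}. The idea of tuning a Cantor set so that its Green function behaves like a power of the distance comes from David, Jeznach and Julia \cite{djj}.

\medskip

Section \ref{secmain} contains the definitions and the two theorems. The continuous solutions are built in Section \ref{secmodel}, and are then used in Section \ref{secgen}, where Theorem \ref{main} is proved. In Section \ref{secrem} we apply the result to two Dirichlet problems, one of which is a small perturbation of the problem in \cite{op}.

\subsection*{Notations.}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\dim$ for Hausdorff dimension, and $\mu|_E$ for the restriction of $\mu$ to $E$. Functions are identified with the measures of which they are the densities. The letters $c$ and $C$ stand for positive constants that may vary.

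For $t>0$ let $\eta_t=\chi_{B_t}/|B_t|$, and let $\Gamma_t$ be the radial function that vanishes outside $B_t$ and satisfies
$$-|\partial B_s|\,\Gamma_t'(s)=1-(s/t)^N\quad\text{for }0<s<t.$$
Then $\Gamma_t\ge0$ increases with $t$, $\int\Gamma_t=Ct^2$, and $-\Delta\Gamma_t=\delta_0-\eta_t$. Hence, if $\Delta u$ is a measure in $\Omega$, then
\begin{equation}\label{mean}
u=u*\eta_t-\Gamma_t*\Delta u\quad\text{a.e. in }\{\dist(\cdot,\partial\Omega)>t\}.
\end{equation}
We will use Kato's inequality \cite{ka}: if $v,w,\Delta v,\Delta w$ are locally integrable, then
$$\Delta\max(v,w)\ge\chi_{\{v>w\}}\Delta v+\chi_{\{v\le w\}}\Delta w.$$

\section{Main assumptions and size of the zero set}\label{secmain}

We set $g=-f$ and consider
\begin{equation}\label{pba}
-\Delta u+\frac{g(x)}{u^\gamma}=\mu\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\rn$ is open, bounded and connected, $N\ge2$, $\mu$ is a nonnegative bounded Radon measure, and $g$ is measurable with $0<\lambda\le g\le\Lambda$.

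\begin{defin}
A \emph{subsolution} of \eqref{pba} is a function $u\in L^1(\Omega)$ such that $u>0$ a.e.,
$$I(u):=\int_\Omega\frac{g}{u^\gamma}<\infty,$$
and the distribution
$$\nu_u:=\Delta u+\mu-\frac{g}{u^\gamma},$$
called the \emph{defect} of $u$, is a nonnegative bounded measure. We call $u$ a \emph{solution} if $\nu_u=0$. The \emph{zero set} of $u$ is
$$Z(u)=\{x\in\Omega:\ u*\eta_r(x)\to0\text{ as }r\to0\}.$$
Given an open set $U\subset\Omega$, a subsolution is \emph{strict in $U$} if it is locally bounded away from zero in $U$, the absolutely continuous part of $\nu_u$ has positive density a.e. in $U$, and $\nu_u(\Omega\setminus U)=0$.
\end{defin}

\begin{remark}
Subsolutions belong to $W^{1,1}_{loc}(\Omega)$. If $\mu=0$ they are subharmonic and nonnegative, so they belong to $L^\infty_{loc}(\Omega)\cap H^1_{loc}(\Omega)$. Since $u^{-\gamma}$ is integrable, so is $u^{1-\gamma}$ (or $\log u$, if $\gamma=1$). In this case, therefore, all our solutions have locally finite energy.

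If two subsolutions $u$ and $v$ agree outside a compact subset of $\Omega$, then $\Delta(u-v)$ has total mass zero, that is,
\begin{equation}\label{mass}
I(u)+\nu_u(\Omega)=I(v)+\nu_v(\Omega).
\end{equation}
\end{remark}

The following bound is contained in \cite{dpp}. We include a short proof.

\begin{lemma}\label{upper}
Every subsolution satisfies $\dim Z(u)\le N-2+\beta$.
\end{lemma}

\begin{proof}
Let $\Theta=\Delta u+\mu=gu^{-\gamma}+\nu_u$ and $x\in Z(u)$. For small $t<r$, \eqref{mean} gives
$$u*\eta_r(x)-u*\eta_t(x)=(\Gamma_r-\Gamma_t)*\Delta u(x)\le\Gamma_r*\Theta(x).$$
Letting $t\to0$ we get $u*\eta_r(x)\le C\int_0^r\Theta(B_s(x))s^{1-N}ds$. Suppose that $\Theta(B_s(x))\le\delta s^{N-2+\beta}$ for all $s\le r$. Then $u*\eta_r(x)\le C\delta r^\beta$, and Jensen's inequality gives $\Theta(B_r(x))\ge c\delta^{-\gamma}r^{N-2+\beta}$. This is impossible for small $\delta$. So the upper $(N-2+\beta)$-density of $\Theta$ is bounded below on $Z(u)$, and $\mathcal H^{N-2+\beta}(Z(u))\le C\Theta(\Omega)<\infty$ by \cite[Theorem 6.9]{ma}.
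\end{proof}

By Fatou's lemma, an $L^1$ limit of solutions along which $I$ is bounded is a subsolution. Our main result is the converse.

\begin{theorem}\label{main}
Let $\gamma\ge1$ and let $w$ be a subsolution of \eqref{pba} with $\nu_w\ne0$. For every $\vare>0$ there exists a solution $u$ of \eqref{pba} such that:
\begin{itemize}
\item[(i)] $u-w\in W^{1,1}_0(\Omega)$ and $\|u-w\|_{L^1(\Omega)}<\vare$;
\item[(ii)] $\dim(Z(u)\cap B)=N-2+\beta$ for every ball $B\subset\Omega$. In particular, $u$ does not agree a.e. with a continuous function on any ball.
\end{itemize}
If $w$ is strict in $\Omega$, one can also require that
\begin{itemize}
\item[(iii)] the function $u-w$, extended by zero, satisfies
$$\Delta(u-w)=g(u^{-\gamma}-w^{-\gamma})\chi_\Omega-\nu_w\quad\text{in }\mathcal D'(\rn).$$
\end{itemize}
\end{theorem}

Property (iii) means that $u$ and $w$ share their Neumann data as well. The second result concerns continuous solutions.

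\begin{theorem}\label{holder}
Let $\gamma>1$, $0<s<\beta$, and $D=B_4\subset\mathbb R^2$. There exist a Cantor set $K\subset D$ with $\dim K\ge s$, and a function $u\in C^{0,\beta}(\overline D)\cap C^\infty(D\setminus K)$, constant on $\partial D$, such that $u^{-\gamma}\in L^1(D)$,
$$\Delta u=u^{-\gamma}\ \text{ in }\mathcal D'(D),\qquad c\dist(\cdot,K)^\beta\le u\le C\dist(\cdot,K)^\beta.$$
\end{theorem}

Adding $N-2$ variables, one obtains $C^{0,\beta}$ solutions in dimension $N$ whose zero set has dimension at least $N-2+s$.

\section{Continuous solutions in a model case}\label{secmodel}

In this section $\gamma>1$, so that $\beta<1$, and we identify $\mathbb R^2$ with $\mathbb C$. The set $K$ will be found together with $u$ by a fixed point argument.

\subsection{A family of Cantor sets}
Let $m$ be an integer, always assumed large in terms of $\gamma$. We set $\zeta_k=e^{2\pi ik/m}$ and
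$$L=\log^2m,\qquad\rho_-=(mL)^{-1/\beta},\qquad\rho_+=(L/m)^{1/\beta},\qquad A=1+\log(1/\rho_-).$$
As $m\to\infty$ we have $A=O(\log m)$ and, since $\beta<1$, $m\rho_+\log m\to0$. Recall that $|\zeta_j-\zeta_k|\ge4/m$ for $j\ne k$, that $\sum_{j\ne k}|\zeta_j-\zeta_k|^{-1}\le Cm\log m$, and that
\begin{equation}\label{roots}
\tfrac m2|z-\zeta_k|\le|z^m-1|\le2m|z-\zeta_k|\quad\text{if }|z-\zeta_k|\le\tfrac1{4m}.
\end{equation}

Let $Q$ range over the finite words in the letters $1,\dots,m$, and let $|Q|$ be the length of $Q$. Given numbers $\rho_Q\in[\rho_-,\rho_+]$ for $Q\ne\emptyset$, we define
$$z_\emptyset=0,\qquad\ell_\emptyset=1,\qquad z_{Qk}=z_Q+\ell_Q\zeta_k,\qquad\ell_{Qk}=\rho_{Qk}\ell_Q,$$
and
$$D_Q=B_{4\ell_Q}(z_Q),\qquad K=\bigcap_n\bigcup_{|Q|=n}\overline{D_Q},\qquad R_Q=\overline{D_Q}\setminus\bigcup_kD_{Qk}.$$
We write $K_Q=K\cap D_Q$ and $d=\dist(\cdot,K)$.

The $m$ discs $B_{\ell_Q/m}(z_{Qk})$ are disjoint and lie in $B_{2\ell_Q}(z_Q)$, and $64\ell_{Qk}<\ell_Q/m$. Hence $K$ is a Cantor set of zero area and $K_Q\subset\overline B_{2\ell_Q}(z_Q)$. For $Q\ne\emptyset$, the disc $\overline B_{64\ell_Q}(z_Q)$ lies in $D=D_\emptyset$ and meets $K$ only in $K_Q$. The sets $R_Q$ cover $\overline D\setminus K$, and
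\begin{equation}\label{dist}
2\rho_-\ell_Q\le d\le6\ell_Q\quad\text{in }R_Q.
\end{equation}

Let $\pi$ be the probability measure on $K$ with $\pi(K_Q)=m^{-|Q|}$. A disc of radius $\rho_-^n$ meets at most one $K_Q$ with $|Q|=n$. So $\pi(B_t(z))\le mt^{s_m}$ for $t\le1$, where $s_m=\log m/\log(1/\rho_-)$. The mass distribution principle gives
\begin{equation}\label{dimK}
\dim K_Q\ge s_m\ \text{ for every }Q,\qquad\text{and}\qquad s_m\to\beta\ \text{ as }m\to\infty.
\end{equation}

\subsection{Estimates for a linear problem}
The next two lemmas hold for every choice of the $\rho_Q$. For $u\in C(\overline D)$ we put $U_Q=\max_{\overline{D_Q}}u$.

\begin{lemma}\label{above}
Let $u\in C(\overline D)$ be nonnegative, subharmonic in $D$, and zero on $K$. Then $U_{Qk}\le\frac LmU_Q$ for all $Q$ and $k$.
\end{lemma}

\begin{proof}
Let $\mathcal W_n(Q)$ be the set of the $m^n$ words obtained by appending $n$ letters to $Q$, and let
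$$p^n_Q(z)=m^{-n}\sum_{Q'\in\mathcal W_n(Q)}\log|z-z_{Q'}|.$$
We normalize $z_Q=0$ and $\ell_Q=1$; this only subtracts $\log\ell_Q$ from $p_Q^n$. For $n\ge1$ and $z\in\overline{D_{Qk}}$ we write
$$mp_Q^n=p_{Qk}^{n-1}+S,\qquad S=\sum_{j\ne k}p_{Qj}^{n-1}.$$
For $j\ne k$ we have $|p^{n-1}_{Qj}(z)-\log|z-\zeta_j||\le C\rho_+/|\zeta_j-\zeta_k|$, and these errors add up to at most $1$. Since $\prod_j(z-\zeta_j)=z^m-1$, \eqref{roots} gives
$$0\le S\le2\log m\quad\text{in }\overline{D_{Qk}}.$$

We claim that $p_Q^n\ge\log\ell_Q-A/m$ on $\partial D_{Q'}$ for all $Q$ and all $Q'\in\mathcal W_n(Q)$. This is clear for $n=0$. If it holds for $n-1$, then in the above normalization $mp^n_Q\ge\log\rho_--A/m\ge-A$ on these circles, which proves the claim.

Still with $\ell_Q=1$, we have $p^n_Q\ge\log2$ on $\partial D_Q$. Let $E_n$ be the union of the discs $\overline{D_{Q'}}$, $Q'\in\mathcal W_n(Q)$. The maximum principle gives
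$$u\le\max_{E_n}u+\frac{U_Q}{\log2}\Big(p^n_Q+\frac Am\Big)\quad\text{in }D_Q\setminus E_n.$$
On $\partial D_{Qk}$ we have $p^{n-1}_{Qk}\le\log(6\rho_+)\le0$, so $p^n_Q\le2\log m/m$ there. Moreover $\max_{E_n}u\to0$ as $n\to\infty$. Hence
$$U_{Qk}\le\frac{2\log m+A}{m\log2}\,U_Q\le\frac Lm\,U_Q.\qedhere$$
\end{proof}

\begin{lemma}\label{linear}
Let $\vare_0=(\rho_-/m)^2$, and let $V$ be continuous in $\overline D\setminus K$ with $0\le V\le\vare_0d^{-2}$. There is a unique $u\in C(\overline D)$ such that
\begin{equation}\label{schr}
\Delta u=Vu\ \text{ in }D\setminus K,\qquad u=0\ \text{ on }K,\qquad u=1\ \text{ on }\partial D.
\end{equation}
It is nonnegative and subharmonic in $D$, and
\begin{equation}\label{two}
\frac{U_Q}{mL}\le u\le U_Q\ \text{ in }R_Q,\qquad\frac1{mL}\le\frac{U_{Qk}}{U_Q}\le\frac Lm.
\end{equation}
As $(\rho_Q)$ and $V$ vary, these solutions form an equicontinuous family on $\overline D$.
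\end{lemma}

\begin{proof}
{\bf Step 1. Existence and equicontinuity.} For $n\ge1$, solve $\Delta u_n=Vu_n$ in $D\setminus\bigcup_{|Q|=n}\overline{D_Q}$, with $u_n=1$ on $\partial D$ and $u_n=0$ on the inner circles, and extend $u_n$ by zero. The $u_n$ are subharmonic, take values in $[0,1]$, and increase with $n$. By Lemma \ref{above}, $u_n\le(L/m)^{|Q|}$ in $D_Q$. So their limit $u$ is continuous and subharmonic, and solves \eqref{schr}. Uniqueness follows from the maximum principle.

We have $u\le(L/m)^n$ in $\{d<2\rho_-^n\}$, and $|\Delta u|\le d^{-2}$ in $D\setminus K$. Together with the interior and boundary gradient estimates for the Poisson equation, this gives equicontinuity.

\medskip
{\bf Step 2. The lower bound.} We normalize $z_Q=0$ and $\ell_Q=1$. If $Q\ne\emptyset$, then $V\le1$ in $\{3<|z|<5\}$, and Harnack's inequality gives $u\ge c_0U_Q$ on $\partial D_Q$, with an absolute constant $c_0$. The same bound is trivial for $Q=\emptyset$.

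Let $O=D_Q\setminus\bigcup_k\overline B_{3\rho_{Qk}}(\zeta_k)$. Let $\psi$ be harmonic in $O$, equal to $1$ on $\partial D_Q$ and to $0$ on the inner circles. In $O$ we have $d\ge\rho_-$, so $\Delta u\le U_Q/m^2$. Thus $u+U_Q(16-|z|^2)/(4m^2)$ is superharmonic in $O$, and
\begin{equation}\label{psi}
u\ge U_Q\,(c_0\psi-4m^{-2})\quad\text{in }O.
\end{equation}

The function $\frac1{2m}\log\frac{|z^m-1|}{6m\rho_+}$ is harmonic in $O$. It is at most $1$ on $\partial D_Q$ and, by \eqref{roots}, at most $0$ on the inner circles. Hence it lies below $\psi$. By \eqref{roots} again, on the circles $|z-\zeta_k|=\frac1{4m}$ we have
$$\psi\ge\frac1{2m}\log\frac1{48m\rho_+}\ge\frac1m,$$
and therefore $\psi\ge1/m$ outside these circles. Comparison with a logarithm in each annulus $3\rho_{Qk}<|z-\zeta_k|<\frac1{4m}$ now gives $\psi\ge\log(4/3)/(mA)$ in $R_Q$. By \eqref{psi}, $u\ge U_Q/(mL)$ in $R_Q$. Since $\partial D_{Qk}\subset R_Q$, this and Lemma \ref{above} prove \eqref{two}.
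\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem \ref{holder}]
We fix $m$ so large that $s_m\ge s$, and we set $c_m=6^{-\beta}/(mL)$ and $\kappa=\vare_0c_m^{\gamma+1}$.

\medskip
{\bf Step 1. Choice of $K$.} Let $X$ be the set of pairs $((\rho_Q),v)$ with $\rho_Q\in[\rho_-,\rho_+]$, $v\in C(\overline D)$ and $0\le v\le1$. It is a closed convex subset of the Fr\'echet space $\mathbb R^{\mathbb N}\times C(\overline D)$. Given such a pair, let $u$ solve \eqref{schr} with
$$V=\min(\kappa v^{-\gamma-1},\ \vare_0d^{-2}),$$
and put $\rho'_{Qk}=(U_{Qk}/U_Q)^{1/\beta}$. By Lemma \ref{linear}, the map $((\rho_Q),v)\mapsto((\rho'_Q),u)$ sends $X$ into a compact subset of $X$.

This map is continuous. Indeed, along a convergent sequence in $X$, each $z_Q$ and $\ell_Q$ converges, the Cantor sets converge in the Hausdorff distance, and the potentials converge locally uniformly off the limit set. By equicontinuity, every uniform limit of the solutions solves the limit problem \eqref{schr}, whose solution is unique. The Schauder--Tychonoff theorem therefore gives a fixed point.

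At the fixed point $v=u$ and, since $U_\emptyset=1$, we have $U_Q=\ell_Q^\beta$ for all $Q$. By \eqref{dist} and \eqref{two},
$$c_md^\beta\le u\le(2\rho_-)^{-\beta}d^\beta\quad\text{in }\overline D.$$
As $\beta(\gamma+1)=2$, it follows that $\kappa u^{-\gamma-1}\le\vare_0d^{-2}$. So $\Delta u=\kappa u^{-\gamma}$ in $D\setminus K$, and $u$ is smooth there. The gradient estimates give $|\nabla u|\le Cd^{\beta-1}$, and hence $u\in C^{0,\beta}(\overline D)$.

\medskip
{\bf Step 2. The measure $\Delta u$ does not charge $K$.} Since $u$ is subharmonic in $D$ and its Laplacian is bounded near $\partial D$, $\Delta u$ is a nonnegative bounded measure. In particular $u^{-\gamma}\in L^1(D)$. Now
$$\int_{R_Q}u^{-\gamma}\ge|R_Q|\,\ell_Q^{-\beta\gamma}\ge\ell_Q^\beta,$$
and the $R_Q$ overlap only in null sets, so $\sum_Q\ell_Q^\beta<\infty$. Testing $\Delta u$ with a cutoff function supported in $D_Q$ and equal to $1$ on $\overline B_{2\ell_Q}(z_Q)$, we get $\Delta u(K_Q)\le CU_Q=C\ell_Q^\beta$. Therefore
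$$\Delta u(K)\le C\sum_{|Q|=n}\ell_Q^\beta\to0\quad\text{as }n\to\infty.$$
Thus $\Delta u=\kappa u^{-\gamma}$ in $\mathcal D'(D)$. In view of \eqref{dimK}, the function $\kappa^{-1/(\gamma+1)}u$ has all the required properties.
\end{proof}

\section{From subsolutions to solutions}\label{secgen}

We return to \eqref{pba} with $\gamma\ge1$. The defect of a subsolution will be gathered into small holes, where the function comes so close to zero that the singular term absorbs a fixed portion of it. By \eqref{mass}, the total defect then decreases by a fixed factor.

\subsection{Two profiles}
We first describe the functions to be placed in the holes.

\begin{defin}
Let $\kappa>0$ and $0<\tau<1$. A \emph{$(\kappa,\tau)$-profile} is a continuous function $W:B_3\to[0,1]$ such that $\Delta W\in L^1(B_3)$, $\Delta W\ge\kappa W^{-\gamma}$ a.e., and $W\ge\tau$ in $B_3\setminus B_{1/2}$.
\end{defin}

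The first profile absorbs mass.

\begin{lemma}\label{slit}
There are positive $\kappa_0,\tau_0,c_0$, depending only on $N$ and $\gamma$, such that for each $0<\kappa\le\kappa_0$ there is a positive $(\kappa,\tau_0)$-profile $W$ with $\kappa\int_{B_{1/2}}W^{-\gamma}\ge c_0$.
\end{lemma}

\begin{proof}
For $0<a\le1/4$ let $\phi_a$ be the even convex solution of $\phi''=\kappa\phi^{-\gamma}$ with $\phi(0)=a$. If $\kappa_0$ is small, then $\phi_{1/4}(3)<1/2$. Since $\gamma\ge1$,
$$(\phi_a')^2=2\kappa\int_a^{\phi_a}y^{-\gamma}dy\ge2\kappa\log(\phi_a/a)\quad\text{as long as }\phi_a\le1.$$
So $\phi_a$ reaches the value $1$ within the time $\int_a^1(2\kappa\log(y/a))^{-1/2}dy$, which tends to zero with $a$. By continuity there is $a<1/4$ such that $\phi=\phi_a$ satisfies $\phi(3)=1/2$.

By convexity $\phi'(3)\ge1/12$. As $\phi'$ is concave on $[0,3]$, we get $\phi'(t)\ge t/36$ and $\phi(t)\ge t^2/72$ there. Writing $x=(x',x_N)$, let
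$$W(x)=\phi(x_N)+\tfrac1{18}\big((|x'|-\tfrac14)^+\big)^2.$$
The second term is convex and of class $C^{1,1}$, so $\Delta W\ge\kappa\phi^{-\gamma}\ge\kappa W^{-\gamma}$. Also $0<W\le1$ in $B_3$. If $|x|\ge1/2$, then $|x'|\ge1/3$ or $|x_N|\ge1/3$, which gives $W\ge\tau_0$. Finally, $W=\phi(x_N)$ in the cylinder $\{|x'|<\frac14,\ |x_N|<\frac14\}\subset B_{1/2}$, and $\kappa\int_{-1/4}^{1/4}\phi^{-\gamma}=2\phi'(1/4)\ge1/72$.
\end{proof}

The second profile has a large zero set.

\begin{lemma}\label{cantor}
Let $0<s<\beta$. There are $\kappa_1,\tau_1>0$ and $W\in C(\overline B_4)$ such that $W(\cdot-y)$ is a $(\kappa,\tau_1)$-profile whenever $|y|<1/8$ and $0<\kappa\le\kappa_1$. The set $Y=\{W=0\}$ lies in $B_{1/4}$, and satisfies $|Y|=0$ and $\dim Y\ge N-2+s$.
\end{lemma}

\begin{proof}
Choose $\gamma'\ge\gamma$ with $\gamma'>1$ and $s<2/(\gamma'+1)$. Let $u$ be the fixed point found in Section \ref{secmodel} for the exponent $\gamma'$. For a word $Q$ of length one, put $u_0(z)=u(z_Q+16\ell_Qz)$, $|z|\le4$. Then $0\le u_0\le1$, $\Delta u_0$ is integrable, and $\Delta u_0=cu_0^{-\gamma'}\ge cu_0^{-\gamma}$. The zero set $K_0$ of $u_0$ lies in $\overline B_{1/8}$ and, by \eqref{dimK}, has dimension at least $s$. Writing $x=(x_1,x_2,x'')$, let
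$$W(x)=\tfrac1{17}\Big[u_0(x_1,x_2)+\big((|x''|-\tfrac18)^+\big)^2\Big],$$
without the second term if $N=2$. Then $0\le W\le1$, $\Delta W\ge\kappa_1W^{-\gamma}$ for some $\kappa_1>0$, and $Y=K_0\times\{|x''|\le1/8\}$. It suffices to take $\tau_1$ smaller than the minimum of $W$ on $\overline B_4\setminus B_{3/8}$.
\end{proof}

\subsection{Inserting a profile}

\begin{lemma}\label{drill}
Let $u$ be a subsolution and let $\omega\subset\subset\Omega$ be open. Assume that in $\omega$ the function $u$ is bounded away from zero, $\Delta u+\mu$ is a bounded function, and $\nu_u\ge e$, where $e$ is positive, finite and lower semicontinuous. Let $0<\tau<1$. Then for a.e. $x_0\in\omega$ and all small $r$ there are positive numbers $\rho,h,\kappa$ with
\begin{equation}\label{param}
\kappa=2\Lambda\rho^2h^{-1-\gamma},\qquad h\rho^{N-2}=c_N\,e(x_0)|B_r|,
\end{equation}
where $c_N>0$ depends only on $N$, and with $\kappa\to0$ and $\rho/r\to0$ as $r\to0$, such that the following holds. For every $(\kappa,\tau)$-profile $W$ there is a subsolution $\tilde u$ for which:
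\begin{itemize}
\item[(a)] $\tilde u=u$ outside $B_r(x_0)$, $\tilde u\le u$ outside $B_{3\rho}(x_0)$, and $\tilde u(x)=hW(\frac{x-x_0}\rho)$ in $B_{\rho/2}(x_0)$;
\item[(b)] $\tilde u$ is bounded away from zero in $B_r(x_0)\setminus B_{\rho/2}(x_0)$, and the absolutely continuous part of $\nu_{\tilde u}$ has positive density a.e. in $B_r(x_0)$;
\item[(c)] $\|\tilde u-u\|_{L^1(\Omega)}=o(r^N)$ as $r\to0$, uniformly in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Functions in $W^{1,1}_{loc}$ are a.e. differentiable in the $L^1$ sense \cite[Section 6.1]{eg}, and $\mu$ has a finite derivative a.e. So for a.e. $x_0$, which we take to be the origin, there are $a>0$ and $C$ such that
\begin{equation}\label{point}
\int_{B_t}|u-a|\le Ct^{N+1},\qquad\mu(B_t)\le Ct^N\qquad\text{for small }t.
\end{equation}
In this proof the constants may depend on $u$ and $x_0$, but not on $r$ or $W$. We set $k=\Delta u+\mu$, so that $0\le k\le C$ in $\omega$, and $b=e(0)/2$, so that $\nu_u\ge b$ in $B_r$ for small $r$.

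\medskip
{\bf Step 1. The scales.} Let
$$F=\frac b4|B_r|,\qquad\sigma=\begin{cases}r^{1+1/N}&\text{if }N\ge3,\\ r^{\gamma+2}&\text{if }N=2,\end{cases}\qquad P=2\Gamma_r-\Gamma_\sigma.$$
Then $-\Delta P=\delta_0+\eta_\sigma-2\eta_r$. The function $P$ is radial and vanishes outside $B_r$. The quantity $-|\partial B_t|P'(t)$ lies in $(0,2]$ for $t<r$, and in $[1,2]$ for $t\le\sigma$. In particular
$$FP(\sigma)\le CF\int_\sigma^rt^{1-N}dt\to0\quad\text{as }r\to0.$$

We define $\rho<\sigma$ by $FP(\rho)=a$, and we put $H=F\rho^{2-N}$. The number $F\int_\rho^\sigma t^{1-N}dt$ lies between two positive constants. If $N\ge3$ this shows that $c\le H\le C$, since $F\sigma^{2-N}\to0$. If $N=2$, then $H=F$ and $\rho\le\sigma\exp(-c/F)$. In both cases $H\le C$ and, as $r\to0$,
\begin{equation}\label{scales}
\frac\rho\sigma\to0,\qquad\frac\sigma H\to0,\qquad\frac{\rho^2}{H^{1+\gamma}}\to0,\qquad\frac{FH^\gamma}{\sigma^N}\to\infty.
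\end{equation}
With $c_1=\int_1^2|\partial B_t|^{-1}dt$, we have
\begin{equation}\label{gap}
a-FP\ge c_1H\ \text{ in }B_\sigma\setminus B_{2\rho},\qquad a-FP\le-c_1H\ \text{ in }B_{\rho/2}.
\end{equation}
We set $h=c_1H/2$ and define $\kappa$ by \eqref{param}. The second identity in \eqref{param} holds with $c_N=c_1/16$, and $\kappa\to0$ by \eqref{scales}.

\medskip
{\bf Step 2. Definition of $\tilde u$.} The source $\mu$ may make $u$ unbounded near the origin, so we first remove its effect there. Let
$$\mu_0=\mu|_{B_{4\rho}},\qquad u_1=u-\Gamma_\rho*\mu_0,\qquad v=u_1-FP.$$
By \eqref{mean},
$$u\ge u*\eta_\sigma-\Gamma_\sigma*k,\qquad u_1=u*\eta_\rho-\Gamma_\rho*k+\Gamma_\rho*(\mu-\mu_0).$$
The last term is nonnegative and vanishes in $B_{3\rho}$. Using \eqref{point} we obtain, a.e.,
$$u\ge a-C\sigma\ \text{ in }B_\sigma,\qquad u_1\ge a-C\rho\ \text{ in }B_{5\rho},\qquad|u_1-a|\le C\rho\ \text{ in }B_{3\rho}.$$
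Moreover $u_1=u$ outside $B_{5\rho}$. By \eqref{scales} and \eqref{gap}, for small $r$,
\begin{equation}\label{vsign}
v>h\ \text{ in }B_\sigma\setminus B_{2\rho},\qquad v<0\ \text{ in }B_{\rho/2}.
\end{equation}
Let $W_\rho(x)=hW(x/\rho)$. Then $0\le W_\rho\le h$ and $\Delta W_\rho\ge2\Lambda W_\rho^{-\gamma}$ in $B_{3\rho}$. We define
$$\tilde u=\max(v,W_\rho)\ \text{ in }B_{3\rho},\qquad\tilde u=v\ \text{ in }\Omega\setminus B_{3\rho}.$$
By \eqref{vsign}, $\tilde u=v$ outside $B_{2\rho}$ and $\tilde u=W_\rho$ in $B_{\rho/2}$. Since $v\le u$, (a) holds. Since $0\le\tilde u\le C$ in $B_{3\rho}$, \eqref{point} gives
$$\|\tilde u-u\|_{L^1(\Omega)}\le CFr^2+C\rho^2\mu(B_{4\rho})+C\rho^N=o(r^N),$$
which is (c).

\medskip
{\bf Step 3. The defect of $\tilde u$.} In $\omega\setminus\{0\}$ we have
\begin{equation}\label{lapv}
\Delta v+\mu=k+\mu_0-\eta_\rho*\mu_0+F\eta_\sigma-\tfrac b2\chi_{B_r}.
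\end{equation}
The function $\eta_\rho*\mu_0$ is bounded by $C$ and vanishes outside $B_{5\rho}$. By \eqref{scales} and the bound $H\le C$, for small $r$,
\begin{equation}\label{excess}
k-\eta_\rho*\mu_0+F\eta_\sigma-\tfrac b2\ge2\Lambda(\tau h)^{-\gamma}\quad\text{in }B_\sigma.
\end{equation}

In $B_{3\rho}\setminus\{0\}$ we have $\mu_0=\mu$, so $\Delta v$ is the bounded function on the left of \eqref{excess}. Where $v>W_\rho$ we have $|x|\ge\rho/2$, and hence $v\ge\tau h$. Kato's inequality gives $\Delta\tilde u\ge2\Lambda\tilde u^{-\gamma}$ in $B_{3\rho}\setminus\{0\}$. The same inequality holds in $B_{\rho/2}$, where $\tilde u=W_\rho$. Thus $\nu_{\tilde u}\ge\Lambda\tilde u^{-\gamma}$ in $B_{3\rho}$.

Outside $\overline B_{2\rho}$ we have $\tilde u=v$. In $B_\sigma\setminus\overline B_{2\rho}$, formulas \eqref{vsign}--\eqref{excess} give $\nu_{\tilde u}\ge\Lambda h^{-\gamma}$. In $B_r\setminus B_\sigma$, the function $u$ is bounded away from zero and $0\le u-v\le FP(\sigma)\to0$. So, for small $r$,
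$$\nu_{\tilde u}=\nu_u-\tfrac b2-g(v^{-\gamma}-u^{-\gamma})\ge\tfrac b4\quad\text{in }B_r\setminus B_\sigma.$$
Outside $B_r$ the defect is unchanged. Finally, $W^{-\gamma}\le\Delta W/\kappa$ is integrable. Hence $\tilde u$ is a subsolution and (b) holds.
\end{proof}

\subsection{Reducing the defect}

\begin{lemma}\label{step}
There is $\theta\in(0,1)$, depending only on $N,\gamma,\lambda,\Lambda$, with the following property. Let $u$ be strict in a dense open subset $U$ of $\Omega$, let $B\subset\Omega$ be a ball, and let $0<s<\beta$. Then there is an open set $\omega'\subset\subset U$ such that, for every $\vare>0$, one can find a subsolution $\tilde u$ and a compact set $Z\subset B\cap U$ with:
\begin{itemize}
\item[(a)] $\tilde u=u$ outside $\omega'$, and $\|\tilde u-u\|_{L^1(\Omega)}<\vare$;
\item[(b)] $\nu_{\tilde u}(\Omega)\le(1-\theta)\nu_u(\Omega)$;
\item[(c)] $|Z|=0$, $\dim Z\ge N-2+s$, $Z\subset Z(\tilde u)$, and $\tilde u$ is strict in $U\setminus Z$.
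\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu=\nu_u$ and $M=\nu(\Omega)=\nu(U)>0$. Choose open sets $\omega\subset\subset\omega'\subset\subset U$ such that $\omega$ meets $B$ and $\nu(\omega)>M/2$.

\medskip
{\bf Step 1. Smoothing the defect.} For small $t$ let
$$u_t=u+\Gamma_t*(\nu|_\omega)\ge u,\qquad e=\eta_t*(\nu|_\omega).$$
Then $u_t=u$ outside $\omega'$, and
$$\nu_{u_t}=\nu|_{\Omega\setminus\omega}+e+g(u^{-\gamma}-u_t^{-\gamma}).$$
The function $e$ is bounded, lower semicontinuous, and positive in $\omega$. In $\omega$ we also have $\Delta u_t+\mu=gu^{-\gamma}+e$, which is bounded. So $u_t$ is strict in $U$, and Lemma \ref{drill} applies to it in $\omega$. As $t\to0$, $u_t\to u$ in $L^1(\Omega)$, and $I(u_t)\to I(u)$ by dominated convergence. Moreover $\int_\omega e>M/2$ for small $t$.

\medskip
{\bf Step 2. One hole with a large zero set.} We apply Lemma \ref{drill} in a small ball $B^0=B_r(x_0)\subset\subset B\cap\omega$, with a profile $W(\cdot-y)$ from Lemma \ref{cantor}. Since $|Y|=0$, Fubini's theorem allows us to choose $y$ so that
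$$Z=x_0+\rho(Y+y)\quad\text{satisfies}\quad\mu(Z)=0.$$
Near $Z$ the new function is continuous, vanishes exactly on $Z$, and has an integrable Laplacian. Hence its defect does not charge $Z$. By Lemma \ref{drill}(a), $I$ decreases by at most $C\rho^N$, which is as small as we wish. We take $B^0$ so small that $\int_{\omega\setminus\overline{B^0}}e>M/2$.

\medskip
{\bf Step 3. Many absorbing holes.} Let $x_0\in\omega\setminus\overline{B^0}$ be a Lebesgue point of $e$ at which Lemma \ref{drill} applies. If we insert the profile of Lemma \ref{slit} in $B_r(x_0)$, then by Lemma \ref{drill}(a) and \eqref{param} the quantity $I$ increases by at least
$$\lambda h^{-\gamma}\rho^N\,\frac{c_0}\kappa-C\rho^N=\frac{\lambda c_0c_N}{2\Lambda}\,e(x_0)|B_r|-o(r^N).$$
For small $r$ this is at least $c_2\int_{B_r(x_0)}e$, where $c_2=\lambda c_0c_N/(4\Lambda)$. For small $r$, moreover, the change in $L^1$ is at most $\vare|B_r|/(2|\Omega|)$.

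By Vitali's covering theorem, there are finitely many such balls $B^i$, with disjoint closures contained in $\omega\setminus\overline{B^0}$, such that $\sum_i\int_{B^i}e\ge M/2$. Let $\tilde u$ be obtained from $u_t$ by making the changes in $B^0$ and in all the $B^i$. Then (c) holds. If $t$ and $B^0$ were chosen small enough, (a) holds and $I(\tilde u)\ge I(u)+c_2M/4$. By \eqref{mass} we get (b), with $\theta=\min(c_2/4,1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1. Reduction to a strict subsolution.} If $w$ is strict in $\Omega$, we put $u_0=w$. Otherwise let $z\in W^{1,1}_0(\Omega)$ be the Green potential of $\nu_w$. It is a nonzero nonnegative superharmonic function in a connected set, so it is locally bounded away from zero. For $0<t<1$ the function $u_0=w+tz$ has defect
$$(1-t)\nu_w+g(w^{-\gamma}-u_0^{-\gamma}),$$
so it is strict in $\Omega$. We choose $t$ such that $\|u_0-w\|_{L^1(\Omega)}<\vare/2$.

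\medskip
{\bf Step 2. The iteration.} Let $(\mathcal B_j)$ be a sequence in which every ball of $\Omega$ with rational center and radius occurs infinitely often, and let $0<s_j\uparrow\beta$. Starting from $u_0$ and $Z_0=\emptyset$, we apply Lemma \ref{step} repeatedly. We obtain subsolutions $u_j$ and increasing compact null sets $Z_j\subset\Omega$ such that $u_j$ is strict in $\Omega\setminus Z_j$, $u_j-u_{j-1}$ has compact support in $\Omega\setminus Z_{j-1}$, and
$$\nu_{u_j}(\Omega)\le(1-\theta)^j\nu_{u_0}(\Omega),\qquad Z_j\setminus Z_{j-1}\subset Z(u_j),\qquad\dim(Z_j\cap\mathcal B_j)\ge N-2+s_j.$$

The sizes of the perturbations are chosen as follows. By Fatou's lemma, once $u_i$ is known there is $\vare_i\in(0,\vare/2)$ such that
\begin{equation}\label{lsc}
I(v)\ge I(u_i)-2^{-i}\quad\text{whenever }v\ge0\text{ and }\|v-u_i\|_{L^1(\Omega)}\le\vare_i.
\end{equation}
Let $d_0=1$ and $d_j=\min(1,\dist(\cdot,Z_j))$ for $j\ge1$. The set $\omega'$ in Lemma \ref{step} does not depend on the prescribed $L^1$ error, so we can require
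\begin{equation}\label{small}
\int_\Omega|u_j-u_{j-1}|\,d_{j-1}^{-N-1}\le2^{-j}\min_{i<j}\vare_i.
\end{equation}
Then $u_j$ converges in $L^1(\Omega)$ and a.e. to some $u\ge0$, and $\|u-u_i\|_{L^1(\Omega)}\le\vare_i$ for all $i$.

\medskip
{\bf Step 3. The limit is a solution.} By \eqref{mass}, $I(u_j)$ converges to $I(u_0)+\nu_{u_0}(\Omega)$. By Fatou's lemma and \eqref{lsc}, this limit equals $I(u)$. Thus $u>0$ a.e. and, by Scheff\'e's lemma, $gu_j^{-\gamma}\to gu^{-\gamma}$ in $L^1(\Omega)$. The functions $u_j-u_0$ have compact support in $\Omega$, and
$$\Delta(u_j-u_0)=g(u_j^{-\gamma}-u_0^{-\gamma})\chi_\Omega+\nu_{u_j}-\nu_{u_0}\quad\text{in }\mathcal D'(\rn).$$
The right hand side converges in total variation. Writing $u_j-u_0$ as a Newtonian potential, we see that it converges in $W^{1,1}_0(\Omega)$. Passing to the limit we find that $u$ is a solution and that (i) holds. If $u_0=w$, we also obtain (iii).

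\medskip
{\bf Step 4. The zero set.} Let $x\in Z_i\setminus Z_{i-1}$. For $j>i$ we have $d_{j-1}\le r$ in $B_r(x)$, so \eqref{small} gives
$$\int_{B_r(x)}|u-u_i|\le Cr^{N+1}.$$
Since $x\in Z(u_i)$, it follows that $x\in Z(u)$. Hence $Z(u)$ contains every $Z_j$, and $\dim(Z(u)\cap B)\ge N-2+\beta$ for every ball $B\subset\Omega$. Lemma \ref{upper} gives equality. Finally, a continuous representative of $u$ on a ball would vanish on a dense set, and so identically, whereas $u>0$ a.e. This proves (ii).
\end{proof}

\section{Further remarks on two Dirichlet problems}\label{secrem}

Let $\Omega$ be smooth, and consider
\begin{equation}\label{mems}
\begin{cases}
-\Delta v=\dfrac{t}{(1-v)^\gamma}&\text{in }\Omega,\\
v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
For $\gamma=2$ this is the standard model of an electrostatic membrane \cite{egg}. Let $t^*$ be the supremum of the values of $t$ for which \eqref{mems} has a classical solution with $\max v<1$.

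\begin{corollary}
Let $\gamma\ge1$ and $0<t<t^*$. Then \eqref{mems} has infinitely many distributional solutions $v\in H^1_0(\Omega)$ such that $0\le v<1$ a.e., $(1-v)^{-\gamma}\in L^1(\Omega)$, and the touchdown set $Z(1-v)$ has dimension $N-2+\beta$ in every ball of $\Omega$.
\end{corollary}

\begin{proof}
Let $v'$ be a classical solution for some $t'>t$. Then $w=1-v'$ is a subsolution of \eqref{pba} with $g=t$ and $\mu=0$, and it is not a solution. Letting $\vare\to0$ in Theorem \ref{main} we get infinitely many solutions $u$. The function $v=1-u\in W^{1,1}_0(\Omega)$ is the Green potential of a nonnegative $L^1$ function, and $v\le1$. Hence $v\ge0$, and the usual energy estimate for truncations gives $v\in H^1_0(\Omega)$.
\end{proof}

Next, the interior positivity on which \cite{op} is based can be destroyed by an arbitrarily small negative part of $f$.

\begin{corollary}
Let $\gamma\ge1$, let $B\subset\subset\Omega$ be a ball, and let $0\le f\in L^1(\Omega)$ vanish in $B$ but not identically. Assume that $\mu\ge b\chi_B$ for some $b>0$. Then for every small $t>0$ the problem
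$$
\begin{cases}
-\Delta u=\dfrac{f-t\chi_B}{u^\gamma}+\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
$$
with the boundary condition understood as in \cite{op}, has infinitely many distributional solutions. They coincide outside $B$, and each of them vanishes on a dense subset of $B$ of dimension $N-2+\beta$.
\end{corollary}

\begin{proof}
By \cite{op} (or by \cite{bo}, if $\mu=b\chi_B$), the Dirichlet problem for $-\Delta w=fw^{-\gamma}+\mu-b\chi_B$ has a solution $w\in W^{1,1}_{loc}(\Omega)$ with $w\ge c>0$ in $B$. If $t<bc^\gamma$, then $w$ is a strict subsolution of \eqref{pba} in the domain $B$, with $g=t$ and defect $b-tw^{-\gamma}$. We apply Theorem \ref{main} in $B$ and extend $u$ by $w$. By (iii), $\Delta(u-w)=(tu^{-\gamma}-b)\chi_B$ in $\mathcal D'(\Omega)$, which is the required equation.
\end{proof}

\begin{remark}
By \cite{dww}, the solutions of Theorem \ref{holder} are not stationary, so stationarity cannot be dropped from the dimension estimate proved there. Our argument does not cover $\gamma<1$, where both Lemma \ref{slit} and the construction of Section \ref{secmodel} break down, and we do not know whether Theorem \ref{main} holds in that range.
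\end{remark}

\end{document}
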